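\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}

\title[Logarithmic spectra of supremum norms]{Logarithmic spectra of supremum
norms:\\ an elementary proof of the Chen--Maclean theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two continuous metrics on a big line bundle $L$ give two norms on each space
$H^0(X,nL)$. Chen and Maclean showed, over the complex numbers and over
non-archimedean fields, that the rescaled logarithmic spectrum of one norm with
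respect to the other converges in law. We give a short self-contained proof, in
which a counting inequality obtained by Euclidean division replaces the theory
of Okounkov bodies. The argument applies to every graded linear series that is
non-zero in all large degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be either $\mathbb C$ or a complete non-archimedean field. In the second
case all norms are understood to be ultrametric. Consider a projective variety
$X$ over $k$, by which we mean an integral projective scheme, of dimension
$d\geqslant1$, and a line bundle $L$ on $X$. Suppose that $L$ is big, so that
$h^0(X,nL)/n^d$ is bounded away from zero for large $n$. A continuous metric
$\varphi$ on $L$, over the complex or Berkovich space $X^{\mathrm{an}}$, defines
a norm $\varphi_n$ on $H^0(X,nL)$ by
\[
\|s\|_{\varphi_n}=\sup_{x\in X^{\mathrm{an}}}\|s\|_{\varphi^{\otimes n}}(x).
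\]
Given a second metric $\psi$, one would like to compare $\psi_n$ with
$\varphi_n$ as $n$ grows.

On a complex manifold these norms can be replaced by $L^2$ norms, and the
comparison is then a question about eigenvalues. Berman and Boucksom \cite{BB}
proved that the rescaled mean of the logarithms of the eigenvalues tends to the
Monge--Amp\`ere energy at equilibrium. For smooth positive metrics, Berndtsson
\cite{Ber} found the limit of their whole distribution. Chen and Maclean
\cite{CM} then proved that a limit distribution exists in general. To state
their result, we write
\[
d_\infty(\eta,\eta')=\sup_{s\neq0}\big|\ln\|s\|_\eta-\ln\|s\|_{\eta'}\big|
\]
for the distance between two norms on the same space.

\begin{mainthm}[Chen--Maclean]
Let $\varphi,\psi$ be continuous metrics on a big line bundle $L$ over a
projective $k$-variety $X$. Choose Hermitian (in the non-archimedean case,
ultrametric) norms $\varphi_n',\psi_n'$ on $H^0(X,nL)$ with
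$d_\infty(\varphi_n,\varphi_n')=o(n)$ and $d_\infty(\psi_n,\psi_n')=o(n)$. Let
$Z_n$ be the logarithm of an eigenvalue of $\psi_n'$ with respect to
$\varphi_n'$, drawn uniformly from the $h^0(X,nL)$ eigenvalues counted with
multiplicity. Then $Z_n/n$ converges in law, and the limit is a probability
measure on $\R$ determined by $(\varphi,\psi)$.
\end{mainthm}

The eigenvalues are defined in \S\ref{sub:minmax}, for both kinds of field. The
statement we prove, Theorem~\ref{thm:main}, allows arbitrary norms
$\varphi_n',\psi_n'$ and any graded linear series that is non-zero in large
degrees. Together with Corollary~\ref{cor:slopes}, it contains the strongest
form of the result given in \cite[Theorem 5.2]{CM}. Two assumptions made there
are not needed: that $X$ has a regular rational point, and that the semigroup of
the series has maximal rank.

The proof in \cite{CM} reduces the theorem to a limit theorem for superadditive
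functions on a semigroup. The latter is proved, as in Boucksom and Chen
\cite{BC}, by attaching a convex body to each superlevel set. This uses the
volume formula for Okounkov bodies \cite{Oko,LM,KK}, which rests on Khovanskii's
theorem on finitely generated semigroups \cite{Kho}, and the Brunn--Minkowski
inequality. The later construction of relative volumes by Boucksom and Eriksson
\cite{BE} builds on this result. For complex manifolds there is also an analytic
route: Finski \cite{Fin} computes the limits of the absolute moments by
pluripotential theory and a reduction to the ample case.

Our contribution is a direct proof of the limit theorem. A semigroup
$\Gamma\subset\N\times\Z^d$ that generates $\Z^{d+1}$ contains a translate of the
unit cube, say by $(m,\beta)$. Its slices therefore satisfy
\[
\{q(\alpha+\beta)+\rho\;:\;\alpha\in\Gamma_n,\ \rho\in\{0,\dots,q-1\}^d\}
\subset\Gamma_{q(n+m)}.
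\]
The points on the left are distinct, so
$\#\Gamma_{q(n+m)}\geqslant q^d\,\#\Gamma_n$. As in Fekete's lemma, an inequality
of this kind forces $\#\Gamma_n/n^d$ to converge. Following a subadditive
function along the same injection shows that its distribution converges too. No
convex body and no approximation by finitely generated semigroups is involved.
The argument is similar in spirit to existence proofs for limits in prime
characteristic, such as \cite{Tuc}, but we do not know of an earlier use of it
for this problem. It gives no formula for the limit.

The reduction to the limit theorem uses known ideas. Truncating one metric by the
other, in order to recover the law from means, is the idea of Chen and Maclean.
The subadditive functions are the Chebyshev constants of Zaharjuta \cite{Zah} and
Witt Nystr\"om \cite{WN}, defined with Okounkov's valuation. We shorten the
reduction by working with the min-max spectrum, as in \cite{BE}. Truncation then
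becomes an exact identity, and the Harder--Narasimhan formalism is not needed.
The outside facts we use are all basic: linear algebra and the equivalence of
norms in finite dimension, the implicit function theorem, Cauchy's inequalities,
the positivity of the degree of an effective divisor, and the elementary
properties of convergence in law.

Section~\ref{sec:norms} contains the linear algebra and Section~\ref{sec:limit}
the limit theorem. We prove the convergence of the mean in
Section~\ref{sec:energy} and deduce the main theorem in Section~\ref{sec:main}.

\section{The spectrum of a pair of norms}\label{sec:norms}

Throughout this section $V$ is a $k$-vector space of finite dimension
$r\geqslant1$.

\subsection{Min-max and truncation}\label{sub:minmax}
The \emph{logarithmic spectrum} of a pair $(\varphi,\psi)$ of norms on $V$ is the
non-increasing sequence
\[
\lambda_i(\varphi,\psi)=\sup_{\substack{W\subset V\\ \dim W=i}}\;
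\inf_{x\in W\setminus\{0\}}\ln\frac{\|x\|_\psi}{\|x\|_\varphi},
\qquad 1\leqslant i\leqslant r.
\]
The definition gives $|\lambda_i(\varphi,\psi)|\leqslant d_\infty(\varphi,\psi)$
and
\begin{equation}\label{eq:lip}
|\lambda_i(\varphi,\psi)-\lambda_i(\varphi',\psi')|
\leqslant d_\infty(\varphi,\varphi')+d_\infty(\psi,\psi').
\end{equation}
For $a\in\R$, the function $\max(\cdot,a)$ commutes with suprema and infima.
Hence
\begin{equation}\label{eq:trunc}
\lambda_i\big(\varphi,\max(\psi,\mathrm e^a\varphi)\big)
=\max\big(\lambda_i(\varphi,\psi),a\big).
\end{equation}

A basis $(e_i)$ is \emph{orthogonal} for a norm if $\|\sum x_ie_i\|$ always
equals $(\sum\|x_ie_i\|^2)^{1/2}$ in the complex case, or $\max\|x_ie_i\|$ in the
non-archimedean case. If $(e_i)$ is orthogonal for both $\varphi$ and $\psi$, and
is listed by decreasing ratio $\|e_i\|_\psi/\|e_i\|_\varphi$, then
\begin{equation}\label{eq:eigen}
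\lambda_i(\varphi,\psi)=\ln\big(\|e_i\|_\psi/\|e_i\|_\varphi\big).
\end{equation}
Indeed, taking $W=\Span(e_1,\dots,e_i)$ gives one inequality, and the other holds
because every $W$ of dimension $i$ meets $\Span(e_i,\dots,e_r)$ non-trivially.
Accordingly, the numbers $\mathrm e^{\lambda_i}$ are called the
\emph{eigenvalues} of $\psi$ with respect to $\varphi$.\footnote{For Hermitian
norms, the Gram matrix of $\psi$ in a $\varphi$-orthonormal basis has eigenvalues
$\mathrm e^{2\lambda_i}$; the factor $2$ has no effect on the theorem. For
ultrametric norms, the $\lambda_i$ coincide with the slopes used in \cite{CM};
see \S\ref{sub:slopes}.}

\subsection{The sum of the spectrum}
For a basis $\mathbf s=(s_1,\dots,s_r)$ of $V$ and a norm $\varphi$, put
\[
h_{\mathbf s}(\varphi)=\sum_{i=1}^r
\ln\dist_\varphi\big(s_i,\Span(s_{i+1},\dots,s_r)\big).
\]
The next lemma is classical (see \cite{GI,BE}; the proof of (1) is Auerbach's).
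We prove it for completeness.

\begin{lemm}\label{lem:orth}
\begin{enumerate}
\item Let $\theta>1$. Every norm on $V$ lies within distance $\ln(\theta\sqrt r)$
of a norm that has an orthogonal basis, and within distance $\ln\theta$ if $k$ is
non-archimedean.
\item If each of two norms $\varphi,\psi$ has an orthogonal basis, then they have
one in common.
\item If $\mathbf e=(e_i)$ is orthogonal for $\varphi$, then
$h_{\mathbf s}(\varphi)=\ln|\det_{\mathbf e}(\mathbf s)|+\sum_i\ln\|e_i\|_\varphi$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Choose a basis at which the bounded function
$|\det(e_1,\dots,e_r)|/\prod\|e_i\|$ is at least $\theta^{-1}$ times its
supremum. Substituting $x=\sum x_je_j$ for $e_i$ shows that
$\|x_ie_i\|\leqslant\theta\|x\|$. By this and the triangle inequality, the norm
for which the $e_i$ are orthogonal, with unchanged lengths, is as close as
claimed.

Over $\mathbb C$, (2) is the spectral theorem and (3) follows from the
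Gram--Schmidt process. Let $k$ be non-archimedean. Say that $x\neq0$ is
orthogonal to a hyperplane $H$ if $\|x+y\|\geqslant\|x\|$ for all $y\in H$. The
ultrametric inequality then gives $\|ax+y\|=\max(\|ax\|,\|y\|)$ for all $a\in k$.
If $(e_i)$ is an orthogonal basis and $x_je_j$ is a term of largest norm in
$x=\sum x_ie_i$, then $x$ is orthogonal to $H_x=\Span(e_i:i\neq j)$. We prove (2)
and (3) by induction on $r$.

(2) In a $\varphi$-orthogonal basis, pick a vector $x$ for which
$M=\|x\|_\psi/\|x\|_\varphi$ is largest. Then $\psi\leqslant M\varphi$ on $V$.
Form $H_x$ from a $\psi$-orthogonal basis. For $y\in H_x$,
\[
M\|x+y\|_\varphi\geqslant\|x+y\|_\psi\geqslant\|x\|_\psi=M\|x\|_\varphi,
\]
so $x$ is orthogonal to $H_x$ for both norms. The space $H_x$ has a
$\psi$-orthogonal basis by construction, and a $\varphi$-orthogonal basis because
it is isometric to $V/kx$. Apply the induction hypothesis to it.

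(3) Take $x=s_r$ and replace $e_j$ by $s_r$. The basis stays orthogonal, and the
right-hand side is unchanged since $\|s_r\|=|x_j|\,\|e_j\|$. Now apply the
induction hypothesis to $V/ks_r$, in which the remaining $e_i$ are orthogonal and
keep their lengths.
\end{proof}

\begin{prop}\label{prop:sum}
For any norms $\varphi,\psi$ and any basis $\mathbf s$ of $V$,
\[
\Big|\sum_{i=1}^r\lambda_i(\varphi,\psi)
-\big(h_{\mathbf s}(\psi)-h_{\mathbf s}(\varphi)\big)\Big|\leqslant2r\ln r.
\]
\end{prop}

\begin{proof}
If the norms have a common orthogonal basis, the left-hand side is zero by
\eqref{eq:eigen} and Lemma~\ref{lem:orth}(3). Moving each norm by at most
$\delta$ changes the left-hand side by at most $4r\delta$. Apply
Lemma~\ref{lem:orth}(1) and (2), and let $\theta\to1$.
\end{proof}

\section{A limit theorem for subadditive functions}\label{sec:limit}

Let $\Gamma\subset\Z_{\geqslant1}\times\Z^d$ be stable under addition, and write
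$\Gamma_n=\{\alpha:(n,\alpha)\in\Gamma\}$ and $|\alpha|=\sum|\alpha_i|$. A
function $u:\Gamma\to\R$ is \emph{subadditive} if
$u(\gamma+\gamma')\leqslant u(\gamma)+u(\gamma')$ for all $\gamma,\gamma'$.
Finite sets always carry the uniform probability measure. The following statement
is a variant of \cite[Theorem 4.3]{CM} and of the growth theorem of \cite{KK}.

\begin{theo}\label{thm:limit}
Suppose that $\Gamma_n\neq\emptyset$ for large $n$, that $u$ is subadditive, and
that for some constant $C$ we have $|\alpha|\leqslant Cn$ and
$u(n,\alpha)\geqslant-Cn$ on $\Gamma$. Then $\#\Gamma_n/n^\kappa$ has a finite
positive limit for some integer $\kappa\geqslant0$, and the random variables
$U_n=u(n,\cdot)/n$ on $\Gamma_n$ converge in law to a probability measure on
$\R$.
\end{theo}

\begin{proof}
Adding $Cn$ to $u$, we may assume that $u\geqslant0$. The group $\Gamma-\Gamma$
contains an element of degree $1$, which we complete to a basis by $\kappa$
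elements of degree $0$. In these coordinates $\Gamma-\Gamma=\Z^{1+\kappa}$. The
change of coordinates is linear and preserves the degree, so we still have
$|\alpha|=O(n)$, and $\#\Gamma_n=O(n^\kappa)$.

Let $B=\{0,1\}^{1+\kappa}$. Write each $\varepsilon\in B$ as
$\gamma_\varepsilon-\gamma'_\varepsilon$ with both terms in $\Gamma$, and put
$(m,\beta)=\sum_\varepsilon\gamma'_\varepsilon$. Then
$(m,\beta)+B\subset\Gamma$. Let $b$ be the maximum of $u$ on $(m,\beta)+B$.

Fix $n$ with $\Gamma_n\neq\emptyset$. For $N\geqslant(n+m)^2$, write
$N=q(n+m)+\rho_0$ with $0\leqslant\rho_0<n+m\leqslant q$. If
$\rho\in\{0,\dots,q-1\}^\kappa$, then $(\rho_0,\rho)$ is a sum of $q$ elements
$\varepsilon_1,\dots,\varepsilon_q$ of $B$. For $\alpha\in\Gamma_n$ we therefore
have
\[
\big(N,\,q(\alpha+\beta)+\rho\big)
=q\cdot(n,\alpha)+\sum_{j=1}^q\big((m,\beta)+\varepsilon_j\big)\in\Gamma,
\]
and by subadditivity
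\[
U_N\big(q(\alpha+\beta)+\rho\big)\leqslant\frac qN\big(u(n,\alpha)+b\big)
\leqslant U_n(\alpha)+\frac bn.
\]
The map $(\alpha,\rho)\mapsto q(\alpha+\beta)+\rho$ is injective, by uniqueness
in Euclidean division. Setting
\[
F_n(t)=n^{-\kappa}\,\#\{\alpha\in\Gamma_n:U_n(\alpha)\leqslant t\},\qquad
F(t)=\liminf_{N\to\infty}F_N(t),
\]
we obtain $N^\kappa F_N(t+b/n)\geqslant q^\kappa n^\kappa F_n(t)$. As
$N\to\infty$ this becomes
\begin{equation}\label{eq:key}
F\Big(t+\frac bn\Big)\geqslant\Big(\frac n{n+m}\Big)^{\kappa}F_n(t)
\qquad(t\in\R).
\end{equation}

The function $F$ is bounded and non-decreasing, and vanishes for $t<0$. Let $M$
be its supremum. Letting $t\to+\infty$ in \eqref{eq:key} gives the first of the
inequalities
\[
\frac{\#\Gamma_n}{(n+m)^\kappa}\leqslant M\leqslant
\liminf_{N\to\infty}\frac{\#\Gamma_N}{N^\kappa},
\]
and the second is clear. Thus $M>0$ and $\#\Gamma_n/n^\kappa\to M$. Letting
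instead $n\to\infty$ in \eqref{eq:key} gives $\limsup F_n(t)\leqslant F(t)$, and
hence $F_n(t)\to F(t)$, at every continuity point $t$ of $F$. So
$\mathbb P(U_n\leqslant t)\to F(t)/M$ at these points, which is convergence in
law.
\end{proof}

The $U_n$ need not be uniformly bounded above, so the theorem does not give a
finite limit for their means. We shall only need differences of means. These are
handled by the following observation, which is extracted from the proof of
\cite[Theorem 4.5]{CM}.

\begin{lemm}\label{lem:means}
For each $n$, let $U_n$ and $U_n'$ be random variables on the same finite set,
with $|U_n'-U_n|\leqslant C$. If both sequences converge in law, then
$\E[U_n'-U_n]$ converges.
\end{lemm}

\begin{proof}
Let $f_T(x)=\max(-T,\min(x,T))$. The function $x-f_T(x)$ is $1$-Lipschitz and
vanishes on $[-T,T]$, so
\[
\big|\E[U_n'-U_n]-\E[f_T(U_n')-f_T(U_n)]\big|\leqslant C\,\mathbb P(|U_n|>T-C).
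\]
The second expectation converges for each $T$. By tightness, the right-hand side
tends to $0$ as $T\to\infty$, uniformly in $n$.
\end{proof}

\section{Existence of the energy}\label{sec:energy}

From now on $L$ is any line bundle on the projective variety $X$, and
$V_\bullet$ is a graded linear series of $L$, that is, a graded subalgebra of
$\bigoplus_nH^0(X,nL)$. We assume that $r_n=\dim V_n$ is positive for large $n$.
Note that $r_n=O(n^d)$. The supremum norms are restricted to $V_n$. They are
submultiplicative, and $d_\infty(\varphi_n,\psi_n)=O(n)$ because
$X^{\mathrm{an}}$ is compact. The aim of this section is the following result.

\begin{prop}\label{prop:energy}
For any continuous metrics $\varphi,\psi$ on $L$, the sequence
$\frac1{nr_n}\sum_{i=1}^{r_n}\lambda_i(\varphi_n,\psi_n)$ converges in $\R$.
\end{prop}

We first assume, as in \cite{CM}, that $X$ has a regular rational point $x$. This
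is automatic when $k$ is algebraically closed. The assumption is removed in
\S\ref{sub:nopoint}.

\subsection{Leading terms}
Choose local parameters $z_1,\dots,z_d$ at $x$ and a local frame $\sigma$ of $L$.
Order $\N^d$ by total degree, and lexicographically within each degree. A
non-zero section $s$ of $nL$ has a Taylor expansion
\[
s/\sigma^n=c(s)\,z^{v(s)}+\text{terms with larger exponents},\qquad c(s)\neq0,
\]
and we have $v(ss')=v(s)+v(s')$ and $c(ss')=c(s)c(s')$.

\begin{lemm}\label{lem:cauchy}
For each continuous metric $\varphi$ there is a constant $C$ such that every
non-zero section $s$ of $nL$, $n\geqslant1$, satisfies
\[
|v(s)|\leqslant Cn\quad\text{and}\quad
|c(s)|\leqslant\mathrm e^{Cn}\|s\|_{\varphi_n}.
\]
\end{lemm}

\begin{proof}
Let $\pi$ be the blow-up of $x$, with exceptional divisor $E$, and let $A$ be an
ample divisor on the blown-up variety. Since $s$ vanishes to order $|v(s)|$ at
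$x$, the divisor $\pi^*\mathrm{div}(s)-|v(s)|E$ is effective. Hence
$|v(s)|\,(E\cdot A^{d-1})\leqslant n\,(\pi^*L\cdot A^{d-1})$. As
$(E\cdot A^{d-1})>0$, the first bound follows.

By the implicit function theorem, $z$ identifies a neighbourhood $D$ of $x$ in
$X^{\mathrm{an}}$ with a closed polydisc of some small radius $\tau<1$. We may
assume that $\sigma$ is a frame on $D$ with
$\|\sigma\|_\varphi\geqslant\varepsilon>0$. Cauchy's inequality (in the
non-archimedean case, evaluation at the Gauss point of $D$) gives
\[
|c(s)|\,\tau^{|v(s)|}\leqslant\sup_D|s/\sigma^n|
\leqslant\varepsilon^{-n}\|s\|_{\varphi_n}.
\]
With the first bound, this yields the second.
\end{proof}

Let $\Gamma=\{(n,v(s)):n\geqslant1,\ s\in V_n\setminus\{0\}\}$, and define on
$\Gamma$ the function
\begin{equation}\label{eq:cheb}
u_\varphi(n,\alpha)=\inf\Big\{\ln\frac{\|s\|_{\varphi_n}}{|c(s)|}\;:\;
s\in V_n\setminus\{0\},\ v(s)=\alpha\Big\}.
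\end{equation}
Multiplying sections shows that $\Gamma$ is stable under addition and that
$u_\varphi$ is subadditive. By Lemma~\ref{lem:cauchy}, the hypotheses of
Theorem~\ref{thm:limit} hold. Thus $u_\varphi(n,\cdot)/n$ converges in law.

\subsection{Convergence of the mean}

\begin{proof}[Proof of Proposition~\ref{prop:energy} when $X$ has a regular
rational point]
For each $\alpha\in\Gamma_n$ pick $s_\alpha\in V_n$ with $v(s_\alpha)=\alpha$ and
$c(s_\alpha)=1$. These sections are independent because their leading exponents
differ. They span $V_n$, since the process of cancelling leading terms stops
after at most $\#\Gamma_n$ steps. Let $\mathbf s$ be this basis, listed by
increasing $\alpha$. The elements of $V_n$ with leading term $z^\alpha$ are
exactly those of $s_\alpha+\Span(s_{\alpha'}:\alpha'>\alpha)$, so
$h_{\mathbf s}(\varphi_n)=\sum_\alpha u_\varphi(n,\alpha)$, and likewise for
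$\psi$. Proposition~\ref{prop:sum} gives
\[
\frac1{nr_n}\sum_{i=1}^{r_n}\lambda_i(\varphi_n,\psi_n)
=\E\Big[\frac{u_\psi(n,\cdot)}n-\frac{u_\varphi(n,\cdot)}n\Big]
+O\Big(\frac{\ln r_n}n\Big).
\]
Since $|u_\psi(n,\cdot)-u_\varphi(n,\cdot)|\leqslant
d_\infty(\varphi_n,\psi_n)=O(n)$, the expectation converges by
Lemma~\ref{lem:means}.
\end{proof}

\subsection{Varieties without a regular rational point}\label{sub:nopoint}
This subsection is not needed in the setting of \cite[\S5]{CM}. As in Cutkosky's
work on volumes \cite{Cut}, we let the leading coefficients lie in a finite
extension of $k$.

\begin{proof}[Proof of Proposition~\ref{prop:energy} in general]
Choose a reduced irreducible component of $X_{\bar k}$ and a smooth closed point
on it. Both are defined over a finite extension $K/k$. This gives a projective
$K$-variety $Y$ with a regular rational point and a dominant map $Y\to X$.
Pull-back to $Y$ is injective on sections and does not increase supremum norms.
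We may therefore define $v(s)$ and $c(s)\in K^\times$ on $Y$.
Lemma~\ref{lem:cauchy} still holds, and Theorem~\ref{thm:limit} applies to
$\Gamma$ and to the function $u=u_\varphi$ of \eqref{eq:cheb}.

For $\gamma=(n,\alpha)\in\Gamma$, the coefficient of $z^\alpha$ identifies
$\{s\in V_n:v(s)\geqslant\alpha\}/\{s\in V_n:v(s)>\alpha\}$ with a $k$-subspace
$E_\gamma\subset K$ (here $v(0)=\infty$). Let $\|\cdot\|_\gamma$ be the quotient
norm induced on $E_\gamma$ by $\varphi_n$. The infimum of
$\ln(\|c\|_\gamma/|c|)$ over $E_\gamma\setminus\{0\}$ is $u(\gamma)$. Denote the
supremum, which is finite, by $u^+(\gamma)$.

Lift bases of the spaces $E_{(n,\alpha)}$ to a basis $\mathbf s=(s_i)$ of $V_n$,
listed by increasing $\alpha$. If $\gamma=(n,v(s_i))$, then the $i$th distance in
$h_{\mathbf s}(\varphi_n)$ is the distance, for $\|\cdot\|_\gamma$, from $c(s_i)$
to the span of the later basis vectors of $E_\gamma$. Divide it by the same
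distance measured with $|\cdot|$, and let $w_i^\varphi$ be the logarithm of the
ratio. Then $u(\gamma)\leqslant w_i^\varphi\leqslant u^+(\gamma)$, and
\[
h_{\mathbf s}(\psi_n)-h_{\mathbf s}(\varphi_n)=\sum_i(w_i^\psi-w_i^\varphi),
\qquad|w_i^\psi-w_i^\varphi|\leqslant d_\infty(\varphi_n,\psi_n).
\]
By Proposition~\ref{prop:sum} and Lemma~\ref{lem:means}, it suffices to show that
$i\mapsto w_i^\varphi/n$ converges in law for every $\varphi$.

Choose $\gamma_0=(m,\beta)\in\Gamma$ with $\ell=\dim_kE_{\gamma_0}$ maximal, and
put $b=u^+(\gamma_0)$. For $0\neq c\in E_\gamma$, the inclusion
$cE_{\gamma_0}\subset E_{\gamma+\gamma_0}$ is an equality by maximality, and
$\|cc_0\|_{\gamma+\gamma_0}\leqslant\|c\|_\gamma\|c_0\|_{\gamma_0}$ for
$c_0\in E_{\gamma_0}$. So $E_{\gamma+\gamma_0}$ has dimension $\ell$ and
$u^+(\gamma+\gamma_0)\leqslant u(\gamma)+b$. For $t\in\R\cup\{+\infty\}$ it
follows that
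\begin{align*}
\ell\,\#\{\alpha\in\Gamma_{n-m}:u(n-m,\alpha)+b\leqslant nt\}
&\leqslant\#\{i:w_i^\varphi\leqslant nt\}\\
&\leqslant\ell\,\#\{\alpha\in\Gamma_n:u(n,\alpha)\leqslant nt\}.
\end{align*}
By Theorem~\ref{thm:limit} we have $\#\Gamma_{n-m}\sim\#\Gamma_n$, so the case
$t=+\infty$ gives $r_n\sim\ell\,\#\Gamma_n$. Dividing by $r_n$, we see that
$w^\varphi/n$ has the same limit law as $u(n,\cdot)/n$.
\end{proof}

\section{The limit distribution}\label{sec:main}

\subsection{Eigenvalues}
The main theorem is the case $V_n=H^0(X,nL)$ of the following statement.

\begin{theo}\label{thm:main}
Let $L$ be a line bundle on a projective $k$-variety, with continuous metrics
$\varphi,\psi$, and let $V_\bullet$ be a graded linear series of $L$ with
$V_n\neq0$ for large $n$. There is a compactly supported probability measure
$\nu$ on $\R$ with the following property. If $\varphi_n',\psi_n'$ are any norms
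on $V_n$ at distance $o(n)$ from $\varphi_n,\psi_n$ respectively, and
$Z_n(i)=\lambda_i(\varphi_n',\psi_n')$ for $1\leqslant i\leqslant r_n$, then
$Z_n/n$ converges in law to $\nu$.
\end{theo}

\begin{proof}
By \eqref{eq:lip}, replacing $(\varphi_n',\psi_n')$ by $(\varphi_n,\psi_n)$
changes $Z_n/n$ uniformly by $o(1)$. We may therefore work with the supremum
norms. The variables $Z_n/n$ then take values in a fixed compact interval $I$.

For $t\in\R$, the metric $\chi=\max(\psi,\mathrm e^t\varphi)$ is continuous, and
its supremum norms are $\chi_n=\max(\psi_n,\mathrm e^{nt}\varphi_n)$. By
\eqref{eq:trunc},
\[
\E[\max(Z_n/n,t)]=\frac1{nr_n}\sum_{i=1}^{r_n}\lambda_i(\varphi_n,\chi_n),
\]
and this converges by Proposition~\ref{prop:energy}. On $I$, the functions
$\max(\cdot,t)$ with $t\in\R$ span the continuous piecewise affine functions,
which are dense in $C^0(I)$. Hence $\E[f(Z_n/n)]$ converges for every
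$f\in C^0(I)$. The limit is a positive linear form of mass one, that is, a
probability measure on $I$.
\end{proof}

\subsection{Slopes and polygons}\label{sub:slopes}
We end by translating the result into the language of \cite[Theorem 5.2]{CM}. Let
$V$ be a space of dimension $r$ with two norms $\varphi,\psi$. If the norms are
Hermitian or ultrametric, the degree of a subspace $W$ is
$\widehat{\deg}\,W=\ln(\|\omega\|_\psi/\|\omega\|_\varphi)$, where $\omega$
generates $\det W$. For general complex norms it is the logarithm of the ratio of
the volumes of the unit balls of $\varphi$ and $\psi$ in $W$, which we multiply
by $1/2$ so that the two definitions agree. The \emph{polygon} $P$ is the least
concave function on $[0,r]$ with $P(\dim W)\geqslant\widehat{\deg}\,W$ for all
$W$, and the \emph{slopes} are $\widehat\mu_i=P(i)-P(i-1)$.

Let $Q$ be the concave piecewise affine function interpolating the values
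$Q(j)=\lambda_1+\dots+\lambda_j$, $0\leqslant j\leqslant r$. Put
$\varepsilon=2r\ln r$ if $k=\mathbb C$, and $\varepsilon=0$ otherwise. We claim
that
\begin{equation}\label{eq:polygon}
|P-Q|\leqslant\varepsilon.
\end{equation}
Indeed, $\widehat{\deg}\,W$ changes by at most $2\delta\dim W$ when each norm
moves by at most $\delta$, and it equals the sum of the spectrum of $W$ when $W$
has a common orthogonal basis. As in Proposition~\ref{prop:sum}, it therefore
always lies within $\varepsilon$ of that sum. Restricting to $W$ can only
decrease $\lambda_i$, so $P\leqslant Q+\varepsilon$. Conversely, approximate
$(\varphi,\psi)$ by a pair with a common orthogonal basis, ordered as in
\eqref{eq:eigen}, and take $W=\Span(e_1,\dots,e_j)$. Letting $\theta\to1$ in
Lemma~\ref{lem:orth} gives $P(j)\geqslant Q(j)-\varepsilon$, and the claim
follows. In particular, $\widehat\mu_i=\lambda_i$ when $k$ is non-archimedean.

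\begin{coro}\label{cor:slopes}
In the situation of Theorem~\ref{thm:main}, let $P_n$ be the polygon of
$(V_n,\varphi_n',\psi_n')$. The functions $t\mapsto P_n(r_nt)/(nr_n)$ converge
uniformly on $[0,1]$ to a concave function, and the random variables
$i\mapsto\widehat\mu_i/n$ converge in law to $\nu$.
\end{coro}

\begin{proof}
Convergence in law is equivalent to the almost everywhere convergence of the
non-increasing rearrangements on $[0,1]$. The rearrangement of $Z_n/n$ is the
derivative of $Q_n(r_nt)/(nr_n)$, and it is uniformly bounded. Hence these
concave functions converge uniformly. By \eqref{eq:polygon}, the functions
$P_n(r_nt)/(nr_n)$ have the same uniform limit. As they are concave, their
derivatives converge almost everywhere to the derivative of the limit. These
derivatives are the rearrangements of $i\mapsto\widehat\mu_i/n$.
\end{proof}

\end{document}
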